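\documentclass[aps,prx,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Provably Near-Optimal DCQO at Size-Independent Depth for Portfolio Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Digitized-counterdiabatic quantum optimization (DCQO) in the impulse regime has been reported to shorten portfolio optimization circuits by factors of 2.5 to 40, with approximation ratios of 0.54 to 0.72 on a 20-asset instance. We introduce a sequential form of the protocol whose accuracy is proved and whose saving grows with the number $n$ of assets. For every covariance matrix and every $m\le n$, an untrained $n$-qubit circuit of depth $\tilde O(m)$, with $\tilde O(nm)$ two-qubit gates, comes within $(2\ln m+3)qn^2/m$ of the optimal energy. Here $q$ is the largest diagonal entry of the quadratic cost. For markets with undiversifiable risk, this gives ratio $1-\epsilon$ at depth $\tilde O(1/\epsilon)$, independent of $n$. A hybrid version enforces the budget exactly using $O(\log m)$ shots. We also prove that these depths and gate counts are optimal, up to logarithmic factors, among circuits whose layout does not depend on the couplings. The results are analytical, and no speedup over classical computation is claimed.
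\end{abstract}

\maketitle

\section{Introduction}

The usefulness of a noisy quantum processor is decided largely by how many gates act on each qubit. An algorithm in which this number grows with the problem size will eventually exceed any fixed coherence time. It is therefore important to know how far a circuit can be compressed before the quality of its output must drop.

In combinatorial optimization, the usual reference is the quantum approximate optimization algorithm (QAOA)~\cite{farhi}. Counterdiabatic (CD) driving~\cite{demirplak,berry} and its digitized form, DCQO~\cite{hegade}, aim at comparable accuracy with fewer steps. Some guarantees are known for related circuits. Ordered $ZY$ rotations achieve ratio $0.7926$ for MaxCut on large cubic graphs~\cite{wang}. QAOA approaches the Sherrington--Kirkpatrick ground energy with a size-independent number of layers~\cite{openai}, although each layer contains all $n(n-1)/2$ couplings.

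Portfolio selection~\cite{markowitz} is a demanding test, since every pair of assets interacts. Gomez Cadavid \emph{et al.}~\cite{source} treated it with DCQO in the impulse regime. On a 20-asset instance, they simulated an approximation ratio of $0.54$ with 40 times less depth than digitized adiabatic evolution. Their hybrid variant reached $0.72$ with 2.5 times less depth than QAOA. Later work added bias fields~\cite{bf} and constraint-adapted CD terms~\cite{falla}, and reached 250 assets by clustering~\cite{large}. The evidence in these studies is numerical or experimental. We know of no earlier worst-case guarantee for a CD circuit on this problem.

In this paper, we determine the trade-off between circuit size and worst-case accuracy up to logarithmic factors. We split the assets into random blocks and drive the qubits of each block one after another with short trains of CD impulses. The approximation ratio then provably approaches one, while the depth stays independent of $n$. At fixed accuracy, the saving over even a single all-to-all layer is a factor of order $n$. A lower bound shows that the dependence on the accuracy is essentially the best possible.

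Section~\ref{sec:prelim} recalls the problem and the existing protocols. Section~\ref{sec:method} defines the pure and hybrid algorithms and the performance metric. The guarantees and the lower bound are stated and discussed in \S\ref{sec:results}, and \S\ref{sec:conclusion} concludes. Full derivations are given in the appendices.

\section{Portfolio optimization and DCQO}
\label{sec:prelim}

\subsection{Portfolio optimization}

Consider $n\ge2$ assets with expected returns $e_i$, covariances $c_{ij}$ and budget $B$. As in Ref.~\cite{source}, we seek $x\in\{0,1\}^n$ minimizing
\begin{equation}\label{eq:cost}
\theta_2\sum_{i,j}c_{ij}x_ix_j-\theta_1\sum_ie_ix_i+\theta_3\Big(\sum_ix_i-B\Big)^2,
\end{equation}
with nonnegative multipliers $\theta_{1,2,3}$. Put $x_i=(1+s_i)/2$ and regard $s_i$ as the eigenvalue of $Z_i$. Up to a constant, the cost is the eigenvalue $E(s)$ of
\begin{equation}\label{eq:ising}
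H_{\rm f}=\sum_ih_iZ_i+\sum_{i<j}J_{ij}Z_iZ_j,
\end{equation}
where
\begin{align}
J_{ij}&=2Q_{ij},\qquad Q_{ij}=\tfrac14(\theta_2c_{ij}+\theta_3),\\
h_i&=\tfrac12\theta_2\sum_jc_{ij}-\tfrac12\theta_1e_i+\theta_3\big(\tfrac n2-B\big).
\end{align}
The only property we use is that $Q$ is positive semidefinite. We write $q=\max_iQ_{ii}>0$, so that $|J_{ij}|\le2q$. Conversely, any vector $h$ and any positive semidefinite $Q$ arise from some instance with $\theta_3=0$.

\subsection{CD protocols in the impulse regime}

CD driving adds a term $\dot\lambda A_\lambda$ to the interpolation $-(1-\lambda)\sum_iX_i+\lambda H_{\rm f}$ in order to cancel transitions out of the ground state. At first order in the nested-commutator expansion~\cite{claeys},
\begin{equation}\label{eq:agp}
A_\lambda\propto\sum_ih_iY_i+\sum_{i<j}J_{ij}(Y_iZ_j+Z_iY_j).
\end{equation}
In the impulse regime only this term is kept, and it is Trotterized into $R_y$ and $R_{zy}$ rotations~\cite{source}.

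Two features limit this construction. First, one step has $n(n-1)$ two-qubit gates before small angles are pruned. Second, more steps need not help. For uncorrelated assets with $\theta_3=0$, all steps combine into $\exp(-i\alpha\sum_ih_iY_i/2)$. If $|h_i|$ equals $1$ for half of the assets and $3$ for the rest, the energy reached is a fraction $(\sin\alpha+3\sin3\alpha)/4<0.88$ of the optimum, for every $\alpha$.

\subsection{Hybrid approaches}

The hybrid algorithm of Ref.~\cite{source} trains separate coefficients for the two sums in Eq.~\eqref{eq:agp}. Larger markets have been handled by grouping correlated assets into subproblems that fit the device~\cite{acharya,large}. Reference~\cite{large} observes that the resulting error falls as the subproblems grow.

Our construction borrows several classical ideas. Random partitioning has been used for resource allocation~\cite{pop}, and subsampling for estimating the minimum of a quadratic function~\cite{hayashi}. Greedy assignment in random order solves dense problems with an error that decays as the inverse square root of the sample size~\cite{mathieu}. Agrawal and Devanur obtained the faster rate $\log m/m$ for smooth convex objectives with $m$ independent arrivals~\cite{agrawal}. Our energy estimate is of the latter type, for sampling without replacement.

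\section{Methodology}
\label{sec:method}

\subsection{Sequential DCQO in the impulse regime}

Fix an integer $1\le m\le n$. Draw a uniformly random ordering of the assets and cut it into $\lfloor n/m\rfloor$ consecutive blocks, each of size $k$ with $m\le k<2m$. Every block is a separate circuit that starts in $\ket{+}^{\otimes k}$. We number its assets $1,\dots,k$ in the order drawn.

The qubits of a block are driven one at a time. Qubit $j$ is assigned the field
\begin{equation}\label{eq:field}
\phi_j=\frac{h_j}{n}+\frac1j\sum_{i<j}J_{ij}Z_i .
\end{equation}
The factor $1/j$ lets the earlier assets of the block stand in for the entire market. Pruning, by contrast, discards couplings without amplifying those that remain.

For fixed values of the earlier spins, the ground state of $-(1-\lambda)X_j+\lambda\phi_jZ_j$ is $e^{-i\vartheta Y_j/2}\ket+$, with $\tan\vartheta=\lambda\phi_j/(1-\lambda)$. The exact gauge potential is thus $\frac12(\partial_\lambda\vartheta)Y_j$. Its propagator in the impulse regime is $\exp[-i\frac\pi4\sgn(\phi_j)Y_j]$, which prepares $s_j=-\sgn\phi_j$. The first-order term instead generates the impulses
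\begin{equation}\label{eq:impulse}
D(t)=e^{-it\xi Y_j/2},\qquad \xi=\frac{\pi\phi_j}{8q}.
\end{equation}
Each impulse consists of one $R_y$ gate and $j-1$ commuting $R_{zy}$ gates, with angles proportional to $h_j$ and $J_{ij}$.

We reproduce the exact CD outcome with a \emph{train} $G_LD(t_L)\cdots G_1D(t_1)G_0$. The integers $t_l$ and the single-qubit gates $G_l$ do not depend on $\xi$.

\begin{lemma}\label{lem:train}
For every integer $K\ge2$ there is a train with $L=O(\log^4K)$ impulses such that, whenever $1/K\le|\xi|\le\pi/2$, measuring $Z$ after applying it to $\ket+$ gives $-\sgn\xi$ with probability at least $1-1/K$.
\end{lemma}

The train is constructed in Appendix~\ref{app:train}. We take $K=8m$ and use the same train for all qubits and all instances.

If $|h_j|>2qn$, the couplings cannot change the sign of $\phi_j$. We call such an asset \emph{frozen} and set $s_j=-\sgn h_j$ with a single $R_y$ gate. Otherwise $|\phi_j|\le4q$, so $|\xi|\le\pi/2$, and we apply the train. All qubits are measured at the end.

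\subsection{Hybrid sequential DCQO}

A large penalty $\theta_3$ inflates $q$, and it still does not guarantee feasibility. Our hybrid algorithm keeps the budget out of the circuit. It uses $h$, $Q$ and $q$ computed at $\theta_3=0$ and minimizes
\begin{equation}\label{eq:Phi}
\Phi(s)=E(s)+g(M(s)),\qquad M(s)=\sum_is_i .
\end{equation}
Here $g$ is a convex function that is affine between consecutive points of the lattice $\{-n,-n+2,\dots,n\}$. It is finite on a nonempty interval with lattice endpoints and $+\infty$ elsewhere. This covers $\sum_ix_i\le B$, $\sum_ix_i=B$, and the penalty in Eq.~\eqref{eq:cost} with any $\theta_3$.

The only variational parameter is a price $\mu$ added to all fields. A shot at price $\mu$ runs the pure circuit with fields $h_i+\mu$ and a fresh ordering. From its outcome $s$ we form the imbalance $I=M(s)-\nu(\mu)$, where $\nu(\mu)$ maximizes $\mu M-g(M)$. The algorithm has three stages.
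\begin{enumerate}
\item Solve the coupling-free problem of minimizing $h\cdot z+g(M(z))$ over $z\in[-1,1]^n$. Let $\mu_0$ be an optimal multiplier for the constraint $\sum_iz_i=M$. Take one shot at each of $\mu_\pm=\mu_0\pm3qn$.
\item Bisect $\lceil\log_2m\rceil+3$ times, with one shot per midpoint. Retain endpoint samples $s^\pm$ with $I_-\ge0\ge I_+$.
\item Choose $\tau\in[0,1]$ with $\tau I_-+(1-\tau)I_+=0$. Round $\tau s^-+(1-\tau)s^+$ to spins by the random pairwise rule of Appendix~\ref{app:hybrid}.
\end{enumerate}
Mixing two Lagrangian solutions~\cite{jain} and pairwise rounding~\cite{srinivasan} are standard classical tools. None of the classical stages reads a coupling or evaluates the energy.

\subsection{Model parameters and performance metric}

We use the mean-based approximation ratio of Ref.~\cite{source},
\begin{equation}
r^{(\rm avg)}=\frac{E_{\rm avg}-\bar E}{E_{\rm avg}-E_{\min}} .
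\end{equation}
The mean output energy $\bar E$ is averaged over all randomness of the algorithm. The baseline $E_{\rm avg}$ is the energy of a uniformly random guess, which is zero for Eq.~\eqref{eq:ising}. We describe an instance by its normalized gain
\begin{equation}
\kappa=\frac{E_{\rm avg}-E_{\min}}{qn^2}.
\end{equation}

The gain can be bounded from the data. Let $w=\sum_i|h_i|/(qn^2)$. Independent spins with means $-a\sgn h_i$, where $0\le a\le1$, have mean energy at most $qn^2(a^2-aw)$. Hence $\kappa\ge\min(w^2/4,1)$. For the budget $B=n/2$ used in Ref.~\cite{source}, summing the $h_i$ gives
\begin{equation}\label{eq:w}
w\ge\frac{2(\theta_2\bar c-\theta_1\bar e/n)}{\theta_2c_{\max}+\theta_3}.
\end{equation}
Here $\bar e$ is the mean return, $c_{\max}$ is the largest variance, and $\bar c=n^{-2}\sum_{i,j}c_{ij}$ is the variance of the equally weighted index. For bounded data and fixed multipliers with $\theta_2>0$, the gain therefore stays bounded away from zero as $n$ grows, provided that $\bar c$ does. This is what we mean by undiversifiable risk.

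For hard budgets we define $r^{(\rm avg)}$ and $\kappa$ over the feasible portfolios. As an example, take a one-factor market with $c_{ij}=\beta_i\beta_j$ for $i\ne j$, loadings $\beta_i\in[0,1]$, bounded variances and returns, and exactly $n/2$ holdings. Choosing the lower half of the loadings gives $\kappa\ge(\bar\beta^2-\beta_-^2)/c_{\max}-O(1/n)$. Here $\bar\beta$ is the mean of all loadings and $\beta_-$ is the mean of the lower half.

\section{Results}
\label{sec:results}

\subsection{Pure DCQO solutions}

Our main result holds for every instance. Write
\begin{equation}
\Delta_m=\frac{2\ln m+3}{m}.
\end{equation}

\begin{theorem}\label{thm:pure}
For every instance of Eq.~\eqref{eq:cost} and every $2\le m\le n$, sequential DCQO satisfies
\begin{equation}
\bar E-E_{\min}\le\Delta_m\,qn^2,\qquad r^{(\rm avg)}\ge1-\frac{\Delta_m}{\kappa}.
\end{equation}
It uses $n$ qubits, no ancillas and no intermediate measurements. It has depth $O(m\log^5m)$ and $O(nm\log^4m)$ two-qubit gates, all of type $R_{zy}$.
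\end{theorem}

The resources are counted in Appendix~\ref{app:gates}, and the energy bound is proved in Appendix~\ref{app:energy}. By Markov's inequality, a single shot is within twice this bound with probability at least $1/2$.

Ratio $1-\epsilon$ is reached with $m=\tilde O(1/\kappa\epsilon)$, as soon as $n$ exceeds this value. The tilde hides powers of the logarithm of the argument, with no further dependence on $n$. The blocks may also be run one after another on a device with $2m$ qubits. Table~\ref{tab} compares the resources with those of dense circuits.

\begin{table}[b]
\caption{Resources on a dense instance. The first two rows refer to $p$ layers without pruning. The last row is the worst-case lower bound of Theorem~\ref{thm:lower}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Method & Two-qubit gates & Depth & $1-r^{(\rm avg)}$\\ \hline
QAOA & $pn(n-1)/2$ & $\Theta(pn)$ & numerical\\
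DCQO~\cite{source} & $pn(n-1)$ & $\Theta(pn)$ & numerical\\
This work & $\tilde O(nm)$ & $\tilde O(m)$ & $\le\Delta_m/\kappa$\\
Fixed layout & $\le nm$ & any & $\ge1/(2048m)$
\end{tabular}
\end{ruledtabular}
\end{table}

Small blocks also limit the effect of noise. Suppose that each gate fails independently with probability $p_{\rm err}$, causing an arbitrary error on its qubits, and that frozen spins are read directly from $h$. Appendix~\ref{app:energy} shows that $\Delta_m$ is then replaced by $\Delta_m+O(p_{\rm err}m^2\log^4m)$. Taking $m\approx p_{\rm err}^{-1/3}$ gives $1-r^{(\rm avg)}=\tilde O(p_{\rm err}^{1/3})/\kappa$, uniformly in $n\ge m$.

The random decomposition can be combined with any other solver, including the circuits of Refs.~\cite{source,bf}.

\begin{proposition}\label{prop:block}
For each random block $\mathcal B$ of size $k$, let
\begin{equation}
H_{\mathcal B}=\frac kn\sum_{i\in\mathcal B}h_iZ_i+\sum_{i<j\in\mathcal B}J_{ij}Z_iZ_j .
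\end{equation}
If a solver comes within $\delta qk^2$ of the ground energy of $H_{\mathcal B}$ in expectation, the concatenated solution obeys $\bar E-E_{\min}\le(\delta+1/m)\,qn^2$.
\end{proposition}

For this choice of blocks, the proposition quantifies the kind of dependence on subproblem size observed in Ref.~\cite{large}.

\subsection{Hybrid DCQO solutions}

\begin{theorem}\label{thm:hybrid}
For every instance, every admissible $g$ and every $2\le m\le n$, the hybrid algorithm uses $S=\lceil\log_2m\rceil+5$ shots of the circuit of Theorem~\ref{thm:pure}. Its output is always feasible, and
\begin{equation}
\E\,\Phi(s)-\min\Phi\le\Big(S\Delta_m+\frac3m\Big)\frac{\theta_2c_{\max}}{4}\,n^2 .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:hybrid}. The error is $O(n^2\log^2m/m)$, with a prefactor that depends on neither the returns, the budget nor the penalty weight. The whole training consists of logarithmically many single shots, whereas Ref.~\cite{source} allows up to 200 optimizer iterations on the mean energy.

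\subsection{Limits on further compression}

A lower bound needs some restriction on preprocessing, since a solution computed classically can be prepared without two-qubit gates. We consider circuits with a \emph{fixed layout}. This means that the couplings to be used are selected without looking at $J$, and each enters through its own two-qubit gates. Such circuits include unpruned QAOA and DCQO, their randomly sparsified versions, and our algorithms. Layouts obtained by inspecting $J$, as in pruning or correlation clustering, are not covered.

\begin{theorem}\label{thm:lower}
Let $n$ be a multiple of $512m$. Consider any quantum or classical procedure that knows $q$ and $h$ and reads at most $nm$ couplings, at positions chosen without access to $J$. It may also receive $n/64$ bits that depend arbitrarily on the instance. Then there is an instance with $1/2\le\kappa\le2$ on which
\begin{equation}
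\bar E-E_{\min}\ge\frac{qn^2}{1024\,m},\qquad r^{(\rm avg)}\le1-\frac1{2048\,m}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. The extra bits can hold variational angles trained on the full instance. Guaranteeing ratio $1-\epsilon$ therefore takes $\Omega(n/\epsilon)$ two-qubit gates, and hence depth $\Omega(1/\epsilon)$ on $n$ qubits. This matches Theorem~\ref{thm:pure} up to logarithmic factors. For the number of couplings read, Proposition~\ref{prop:block} with $\delta=0$ matches it up to a constant.

At $m=n$, Theorem~\ref{thm:pure} gives an error $O(qn\log n)$. This is within a logarithm of what any efficient algorithm can guarantee. Indeed, let $A$ be the adjacency matrix of a cubic graph, and take $Q=\openone+A/3$ and $h=0$. Then $q=1$ and $E(s)=n-\frac43\,{\rm cut}(s)$. Cubic MaxCut is APX-hard~\cite{alimonti}, so an error below a small constant times $qn$ in quantum polynomial time would imply ${\rm NP}\subseteq{\rm BQP}$.

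\section{Conclusions}
\label{sec:conclusion}

We have shown that impulse-regime DCQO, applied sequentially within random blocks, approaches the optimal Markowitz portfolio at a depth set by the target accuracy and the normalized gain. The empirical constant-factor savings of Ref.~\cite{source} thereby become a proved saving of order $n$, with approximation ratio arbitrarily close to one. A hybrid version treats the budget exactly, and no fixed-layout circuit improves the worst-case trade-off by more than logarithmic factors.

These statements have three limitations. First, the constants in Lemma~\ref{lem:train} are large, and we claim no improvement on 20-qubit hardware. Proposition~\ref{prop:block} is the part that applies directly to present devices. Second, the bound on the ratio is informative only for $\kappa\gg(\log n)/n$, which excludes Gaussian spin glasses. Third, the output of our circuit can be sampled classically, one spin at a time. Together with Theorem~\ref{thm:lower}, this rules out a polynomial quantum saving in worst-case size for fixed-layout circuits on this task. Whether data-dependent layouts or particular market models allow one remains open.

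\appendix

\section{Analytical construction of the impulse train}
\label{app:train}

We first approximate a square wave to constant accuracy and then amplify the result. The first step combines small-angle Fourier pulse design~\cite{pauly} with importance sampling as in qDRIFT~\cite{campbell}. Sampling of this kind has been applied to gauge potentials in Ref.~\cite{vreumingen}. The second step is a maximally flat composite pulse~\cite{low}. Note that products and inverses of trains are trains.

\emph{A sparse square wave.} With sums over odd $t$ in $0<t<32K$, define
\begin{equation}
\Lambda=\sum_t\frac1t=O(\log K),\qquad \Sigma(\xi)=\sum_t\frac{\sin t\xi}{t}.
\end{equation}
The untruncated series equals $\frac\pi4\sgn\xi$ for $|\xi|<\pi$. Since $\sum_{l=1}^R\sin(2l-1)\xi=\sin^2(R\xi)/\sin\xi$, summation by parts bounds the tail by $1/(32K|\sin\xi|)$. This is at most $\pi/64$ on the range of Lemma~\ref{lem:train}.

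Draw $t_1,\dots,t_N$ independently, choosing $t$ with probability $1/(t\Lambda)$, and put
\begin{equation}
\psi(\xi)=\frac\Lambda N\sum_{l=1}^N\sin t_l\xi .
\end{equation}
Its mean is $\Sigma(\xi)$. By Hoeffding's inequality, $|\psi-\Sigma|\le0.1$ at a given $\xi$ except with probability $2e^{-N/(200\Lambda^2)}$.

The function $\psi-\Sigma$ is odd and has Lipschitz constant at most $48K\Lambda$. A grid of at most $800K\Lambda$ points comes within $1/(1000K\Lambda)$ of every point of $[0,\pi/2]$. For $N=\lceil200\Lambda^2\ln(3200K\Lambda)\rceil$, the bound $0.1$ holds on the whole grid with probability at least $1/2$. Fix such a draw, which can be verified on the grid once and for all. On the range of the lemma,
\begin{equation}\label{eq:psi}
\Big|\psi(\xi)-\frac\pi4\sgn\xi\Big|\le\frac\pi{64}+0.1+0.048<0.198 .
\end{equation}

\emph{Realization by impulses.} Set $\eta=\Lambda/(2N)$ and
\begin{equation}
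V_t=D(t)\,e^{-i\eta X}D(-2t)\,e^{i\eta X}D(t).
\end{equation}
Because $D(t)XD(-t)=X\cos t\xi-Z\sin t\xi$,
\begin{equation}
V_t=e^{-i\eta(X\cos t\xi-Z\sin t\xi)}\,e^{i\eta(X\cos t\xi+Z\sin t\xi)} .
\end{equation}
The first-order Trotter bound gives $\|V_t-e^{2i\eta Z\sin t\xi}\|\le\eta^2$. Hence $V=\prod_lV_{t_l}$ is within $N\eta^2\le1/800$ of $e^{i\psi Z}$. By Eq.~\eqref{eq:psi}, it is within $1/5$ of $e^{i\frac\pi4\sgn(\xi)Z}$.

The two states $e^{\pm i\pi Z/4}\ket+$ are orthogonal. Adding fixed gates before and after $V$ therefore gives a train $U$ of $3N$ impulses that maps $\ket0$ to the eigenstate $Z=-\sgn\xi$, with error probability at most $1/25$.

\emph{Amplification.} We use Theorem~3 of Ref.~\cite{gilyen}. Let $P$ and $R$ be complex polynomials of degrees at most $d$ and $d-1$, with the parities of $d$ and $d-1$. Suppose that $|P(x)|^2+(1-x^2)|R(x)|^2=1$ on $[-1,1]$. Then there are phases $\varphi_l$ such that, for all $x\in[-1,1]$,
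\begin{equation}\label{eq:qsp}
\bra0e^{i\varphi_0Z}\prod_{l=1}^d\big(e^{iX\arccos x}e^{i\varphi_lZ}\big)\ket0=P(x).
\end{equation}

Take $d\equiv1\pmod4$ and consider the majority polynomial
\begin{equation}
\mathcal M(u)=\sum_{l>d/2}\binom dl u^l(1-u)^{d-l}.
\end{equation}
Its derivative is a positive multiple of $[u(1-u)]^{(d-1)/2}$, so it increases on the whole real line. Thus $\mathcal M(u)/u$ and $[1-\mathcal M(u)]/(1-u)$ are polynomials that are nonnegative on $\mathbb R$. They can be written as $|P_0(u)|^2$ and $|R_0(u)|^2$, with $P_0$ and $R_0$ of degree $(d-1)/2$. The pair $P(x)=xP_0(x^2)$, $R(x)=R_0(x^2)$ meets the hypotheses above, and $|P(x)|^2=\mathcal M(x^2)$.

Up to a phase, $U=e^{iaZ}e^{iX\arccos x}e^{ibZ}$ with $x=|\bra0U\ket0|$. Then $ZU^\dagger Z=e^{-ibZ}e^{iX\arccos x}e^{-iaZ}$. Alternate $U$ and $ZU^\dagger Z$, $d$ factors in total, with the gates $e^{i\varphi_lZ}$ in between. The inner rotations by $a$ and $b$ cancel, and we obtain Eq.~\eqref{eq:qsp} up to a phase.

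The measured bit is therefore distributed as the majority of $d$ independent runs of $U$. Its error probability is at most $(2\sqrt{1/25})^d<2^{-d}$. Choose the least admissible $d\ge\log_2K$ and prepend a Hadamard gate. The length is $L=3Nd=O(\log^4K)$, which proves Lemma~\ref{lem:train}.

\section{Gate implementation}
\label{app:gates}

All gates of one impulse share qubit $j$. We parallelize them by fan-out~\cite{hoyer}, using the later qubits of the block, which are still in $\ket+$.

If qubit $a$ has $Y_a=y$ and qubit $b$ is in $\ket+$, the gate $e^{-i\pi Y_aZ_b/4}$ prepares $Y_b=y$. For $j\ge2$, a doubling tree of these gates spreads $Y_j$ over $v=\min(j-1,k-j+1)$ carriers in depth $\lceil\log_2v\rceil$. The $j-1$ rotations of the impulse are shared among the carriers and take $\lceil(j-1)/v\rceil$ steps. They commute with $Y$ on every carrier, so reversing the tree returns the borrowed qubits exactly to $\ket+$.

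One impulse thus uses at most $3(j-1)$ two-qubit gates, in depth $O(\log k+k/(k-j+1))$. Summing over $j$ and the $L$ impulses gives at most $3Lk(k-1)/2$ two-qubit gates per block, in depth $O(Lk\log k)$. The blocks run in parallel, which yields the counts in Theorem~\ref{thm:pure}.

With one extra qubit $a$ per block, the circuit can be built from the CD gates $R_y$ and $R_{zy}$ alone, by the rebit construction~\cite{rudolph}. Write each $G_l$ as $R_yR_zR_y$ and replace $e^{-i\alpha Z_j/2}$ by $e^{-i\alpha Z_jY_a/2}$. The operator $Y_a$ is conserved. Its two sectors carry the original circuit and its complex conjugate, which have the same output probabilities.

\section{Energy bounds for the pure algorithm}
\label{app:energy}

Write $Q_{ij}=v_i\cdot v_j$ with $\|v_i\|^2\le q$, and put $a_i=h_i/n$. For a set $\mathcal B$ of $k$ assets, define
\begin{equation}
f_{\mathcal B}(s)=\frac1k\sum_{i\in\mathcal B}a_is_i+\Big\|\frac1k\sum_{i\in\mathcal B}s_iv_i\Big\|^2 .
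\end{equation}
Let $f$ be this function for the set of all assets, so that $E(s)=n^2f(s)-{\rm tr}\,Q$. Convexity of the squared norm gives, for any partition into blocks,
\begin{equation}\label{eq:jensen}
f(s)\le\sum_{\mathcal B}\frac{|\mathcal B|}{n}f_{\mathcal B}(s).
\end{equation}

Let $s^*$ be optimal, $f^*=f(s^*)$, and $u=\frac1n\sum_is_i^*v_i$. Let $u_R$ be the average of $s_i^*v_i$ over a uniformly random set of $R$ assets. The variance formula for sampling without replacement gives
\begin{equation}\label{eq:var}
\E\|u_R\|^2\le\|u\|^2+q\,\frac{n-R}{R(n-1)} .
\end{equation}

\emph{Proof of Proposition~\ref{prop:block}.} The eigenvalues of $H_{\mathcal B}$ equal $k^2f_{\mathcal B}$ up to a constant. By Eq.~\eqref{eq:var}, $\E\min f_{\mathcal B}\le\E f_{\mathcal B}(s^*)\le f^*+q/k$. The solver adds at most $\delta q$, and Eq.~\eqref{eq:jensen} completes the proof.

\emph{Proof of Theorem~\ref{thm:pure}.} After its own train, a qubit enters the circuit only through $Z$. The output amplitude of a block is therefore a product of conditional single-qubit amplitudes. Equivalently, $s_j$ is drawn by running the train with $\phi_j$ evaluated on $s_1,\dots,s_{j-1}$.

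If $|\xi|<1/K$, then $|\phi_j|<8q/(\pi K)$. Otherwise $|\phi_j|\le4q$, and the wrong sign has probability at most $1/K$. A wrong sign costs $2|\phi_j|$, and frozen spins are never wrong. In all cases, given $\phi_j$,
\begin{equation}\label{eq:loss}
\E\,s_j\phi_j\le-|\phi_j|+\frac{8q}{K}\le s_j^*\phi_j+\frac qm .
\end{equation}

Define $W_j=\sum_{i\le j}s_iv_i$ and $y_j=W_{j-1}/j$, so that $\phi_j=a_j+2v_j\cdot y_j$. Consider the potential
\begin{equation}
T_j=\sum_{i\le j}a_is_i+\frac{\|W_j\|^2}{j},\qquad T_0=0,
\end{equation}
whose final value is $T_k=kf_{\mathcal B}(s)$. Expand $\|W_{j-1}+s_jv_j\|^2$ and use $\frac1{j-1}-\frac1j\ge\frac1{j^2}$. This gives
\begin{equation}\label{eq:step}
T_j-T_{j-1}\le s_j\phi_j-\|y_j\|^2+\frac qj ,
\end{equation}
which also holds for $j=1$, where $y_1=0$.

Now condition on the first $j-1$ assets of the block and on their outcomes. This fixes $y_j$. The $j$th asset is uniform among the other $n-j+1$ assets. Let $\tilde a_j$ and $\tilde u_j$ be the averages of $a_is_i^*$ and $s_i^*v_i$ over those assets. By Eqs.~\eqref{eq:loss} and~\eqref{eq:step}, the conditional mean of $T_j-T_{j-1}$ is at most
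\begin{multline}
\tilde a_j+2\tilde u_j\cdot y_j-\|y_j\|^2+\frac qj+\frac qm\\
\le\tilde a_j+\|\tilde u_j\|^2+\frac qj+\frac qm .
\end{multline}
The earlier outcomes no longer appear on the right. The remaining assets form a uniformly random set, so Eq.~\eqref{eq:var} yields
\begin{equation}
\E(T_j-T_{j-1})\le f^*+\frac q{n-j+1}+\frac qj+\frac qm .
\end{equation}

Sum over $j\le k$ and use $n\ge k\ge m$. Then
\begin{equation}
\E f_{\mathcal B}(s)\le f^*+\frac{2q}{k}\sum_{j=1}^k\frac1j+\frac qm\le f^*+q\Delta_m ,
\end{equation}
because $\frac1k\sum_{j\le k}\frac1j$ decreases with $k$. Equation~\eqref{eq:jensen} now proves the theorem.

\emph{Gate errors.} A block has $\Gamma=O(m^2\log^4m)$ gates, so it contains a fault with probability at most $p_{\rm err}\Gamma$. With the frozen spins held fixed, the linear part of $f_{\mathcal B}$ varies by at most $4q$ and the quadratic part by at most $q$. Faults therefore raise $\E f_{\mathcal B}$ by at most $5qp_{\rm err}\Gamma$.

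\section{Analysis of the hybrid algorithm}
\label{app:hybrid}

Extend $E$ to the cube $[-1,1]^n$ by the convex function $F(z)=h\cdot z+z^TQz-{\rm tr}\,Q$.

\emph{The initial bracket.} By linear programming duality, the coupling-free problem has a solution $z^0$ that minimizes $\sum_i(h_i+\mu_0)z_i$ over the cube, and $M(z^0)$ maximizes $\mu_0M-g(M)$. Consider the price $\mu=\mu_0+3qn$. Every asset with $h_i+\mu_0\ge0$ is frozen at $-1$, and every other asset has $z_i^0=1$. Hence $M(s)\le M(z^0)$. Maximizers of $\mu M-g(M)$ are nondecreasing in $\mu$, so $M(z^0)\le\nu(\mu)$ and $I_+\le0$. Symmetrically, $I_-\ge0$.

Bisection preserves these signs, whether or not the sampled imbalances are monotone. It ends with $\mu_+-\mu_-\le qn/m$.

\emph{Mixing.} For a shot at price $\mu$, let $\mathcal E\ge0$ be the excess of $F(s)+\mu M(s)$ over its minimum on spins. Given the earlier shots, Theorem~\ref{thm:pure} bounds its mean by $\Delta_mqn^2$. For a minimizer $s^*$ of $\Phi$,
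\begin{align}
F(s)+\mu M(s)&\le F(s^*)+\mu M(s^*)+\mathcal E,\\
g(\nu)-\mu\nu&\le g(M(s^*))-\mu M(s^*).
\end{align}
Adding the two lines gives $F(s)+g(\nu)+\mu I\le\min\Phi+\mathcal E$.

The point $z=\tau s^-+(1-\tau)s^+$ has $M(z)=\tau\nu(\mu_-)+(1-\tau)\nu(\mu_+)$. By convexity of $F$ and $g$,
\begin{multline}
F(z)+g(M(z))\le\min\Phi+\max(\mathcal E_-,\mathcal E_+)\\
+(\mu_+-\mu_-)\,\tau I_- .
\end{multline}
We have $\tau I_-=(1-\tau)|I_+|\le n$, since $|I_\pm|\le2n$. The last term is therefore at most $qn^2/m$. The maximum is bounded by the sum of $\mathcal E$ over all $S$ shots, whose mean is at most $S\Delta_mqn^2$.

\emph{Rounding.} While two coordinates $z_i,z_j$ lie in $(-1,1)$, replace them by $z_i+\delta$ and $z_j-\delta$. The random shift $\delta$ takes the two extreme values that keep $z$ in the cube, with probabilities chosen so that its mean is zero. This preserves $M$ and sends at least one coordinate to $\pm1$. In expectation, $F$ rises by $\|v_i-v_j\|^2\,\E\delta^2\le4q\,\E\delta^2$, while $\|z\|^2$ rises by $2\,\E\delta^2$.

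If one fractional coordinate remains, round it to $\pm1$ without bias. This raises the mean of $F$ by at most $q$ times the mean rise of $\|z\|^2$. It moves $M$ to one of the two adjacent lattice points, between which $g$ is finite and affine. The output is thus feasible, and the mean of $g$ is unchanged.

Since $\|z\|^2\le n$, rounding costs at most $2qn\le2qn^2/m$ in total. Collecting the terms, with $q=\theta_2c_{\max}/4$, proves Theorem~\ref{thm:hybrid}.

\section{Proof of the lower bound}
\label{app:lower}

We hide a sector structure in the covariance matrix. Hidden all-ones blocks have also been used in lower bounds for low-rank approximation~\cite{musco}.

\emph{The instances.} Take $d=32m$ sectors, with signs $\sigma_\ell=(-1)^\ell$. Half of the assets are \emph{anchors}, with $A=n/(2d)$ of them at known positions in each sector. An anchor in sector $\ell$ has $h_i=-2qn\sigma_\ell$. The other half are \emph{free}. They have $h_i=0$ and independent uniform sector labels $\ell_i$. Set $Q_{ij}=q$ if $i$ and $j$ share a sector, and $Q_{ij}=0$ otherwise. This matrix is positive semidefinite, and $h$ carries no information about the labels of the free assets.

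Setting an anchor to the sign of its sector never raises the energy, because $\sum_j|J_{ij}|<2qn$. We may assume that the procedure does so. Then $E(s)=-qn^2-qn+\mathcal R(s)$, where
\begin{equation}
\mathcal R(s)=q\sum_\ell\Big(A+\sigma_\ell\sum_{i\ {\rm free},\ \ell_i=\ell}s_i\Big)^2\ge0 .
\end{equation}
For any labels, uniformly random free spins give a mean $\mathcal R$ of $q(n^2/4d+n/2)$. Hence $1/2\le\kappa\le2$ on every instance.

The choice $s_i=-\sigma_{\ell_i}$ makes each bracket a centered sector count. Averaged over the labels, it gives $\E\min\mathcal R\le qn/2$. For any output, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\mathcal R(s)\ge\frac qd\Big(\frac n2+\sum_{i\ {\rm free}}\sigma_{\ell_i}s_i\Big)^2 .
\end{equation}
It remains to show that the sum has mean at least $-n/4$.

\emph{Information in the couplings.} Condition on the positions read. Let $\mathcal J$ be the values found there, and let $b_i$ be the number of those positions that involve asset $i$. Given all other labels, $\mathcal J$ takes one and the same value for all $\ell_i$ outside a set of at most $b_i$ sectors. The sector signs sum to zero, so
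\begin{equation}\label{eq:bias}
\E\big|\E[\sigma_{\ell_i}\mid\mathcal J,(\ell_j)_{j\ne i}]\big|\le\frac{2b_i}{d}.
\end{equation}
By Jensen's inequality, the same bound holds if we condition only on $\mathcal F_i=(\mathcal J,\ell_1,\dots,\ell_{i-1})$, with the free assets numbered $1,\dots,n/2$. These bounds sum to at most $4nm/d=n/8$.

\emph{Information in the extra bits.} Denote the extra bits by $\Omega$. Let $\mathcal I_i$ be the mutual information between $\ell_i$ and $\Omega$ given $\mathcal F_i$, in nats. The chain rule gives $\sum_i\mathcal I_i\le n/64$. The output is a randomized function of $(\mathcal J,\Omega)$, so Pinsker's inequality yields
\begin{equation}
-\E\,\sigma_{\ell_i}s_i\le\E\big|\E[\sigma_{\ell_i}\mid\mathcal F_i,\Omega]\big|\le\frac{2b_i}{d}+\sqrt{2\mathcal I_i}.
\end{equation}
By Cauchy--Schwarz, $\sum_i\sqrt{2\mathcal I_i}\le(n\sum_i\mathcal I_i)^{1/2}\le n/8$. The sum in Eq.~\eqref{eq:cs} therefore has mean at least $-n/4$.

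Jensen's inequality now gives $\E\,\mathcal R(s)\ge qn^2/(16d)=qn^2/(512m)$. Since $n\ge512m$, we also have $\E\min\mathcal R\le qn^2/(1024m)$. The excess energy averaged over the labels is thus at least $qn^2/(1024m)$, and some labeling attains this bound. The statement on the ratio follows from $\kappa\le2$.

\end{document}
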